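# Subtriviality of continuous fields of C\*-algebras beyond exactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard proved that a separable unital nuclear continuous field over a compact metric space $X$ embeds in $C(X,\mathcal O_2)$ as the range of a conditional expectation. We characterise, with no nuclearity, exactness or dimension hypothesis, the fields that embed in a trivial field, and those that embed with a conditional expectation. We also strengthen the conclusion of Blanchard's theorem. Over a doubling space, a Hölder field has an embedding that is Hölder continuous, with a sharp exponent, and still admits the expectation.

## 1. Introduction

Throughout, $(X,d)$ is a compact metric space. A *field* is a separable unital continuous $C(X)$-algebra $A$ with nonzero fibres $A_x$. We write $a(x)$ for the image of $a$ in $A_x$, and we regard maps on $A_x$ also as maps on $A$. Tensor products are minimal, $H=\ell^2$, $\mathcal K=\mathcal K(H)$, and "ucp" means unital completely positive.

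A *subtrivialisation* of $A$ in a unital C\*-algebra $B$ is a unital injective $C(X)$-linear homomorphism $\alpha:A\to C(X,B)$. Equivalently, it is a family of unital embeddings $\alpha_x:A_x\to B$ such that $x\mapsto\alpha_x(a)$ is norm continuous for every $a\in A$. An *expectation* for $\alpha$ is a $C(X)$-linear ucp map $E:C(X,B)\to A$ with $E\alpha=\mathrm{id}_A$.

### Previous results

Kirchberg and Wassermann [KW] raised the question of when a field is subtrivial. A necessary condition is that $A\otimes B$ be continuous with fibres $A_x\otimes B$ for every $B$, and they found fields that violate it.

Blanchard [Bl, Theorem 3.2] proved that $A$ is nuclear if and only if it has a subtrivialisation in $\mathcal O_2$ with an expectation. Kirchberg [Bl, Theorem A.1] proved that $A$ is exact if and only if it has a subtrivialisation in $\mathcal O_2$. The later ideal-related and equivariant embedding theorems (see [Ga, GaS]) also assume exactness.

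On the quantitative side, Haagerup and Rørdam [HR] constructed $\frac12$-Hölder representations of the rotation algebras, and Gao [Gao] treated higher noncommutative tori. Kirchberg and Phillips [KP] obtained Hölder embeddings of one-parameter exact fields in $\mathcal O_2$, without expectations. They note that Blanchard's method gives no information on smoothness.

Without exactness, Gerhold, Pandey, Shalit and Solel [GPSS] and Gerhold and Shalit [GS] showed that two unitary tuples with close matrix ranges have close faithful representations. The appendix of [GPSS] lifts Hölder paths of tuples, parametrised by $[0,1]$, to $B(H)$.

### New results

For a finite set $F\subset A$ we use three pseudometrics on $X$.

1. Put
$$\delta_F^{n}(x,y)=\sup_{b_a\in M_n,\ \|b_a\|\le1}\Big|\ \big\|\sum_{a\in F}a(x)\otimes b_a\big\|-\big\|\sum_{a\in F}a(y)\otimes b_a\big\|\ \Big|,\qquad \delta_F=\sup_n\delta_F^n .$$
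2. Let $\rho_F^n(x,y)$ be the Hausdorff distance, in the maximum norm, between the matrix range $\{(\theta(a(x)))_{a\in F}:\theta:A_x\to M_n\text{ ucp}\}$ and the corresponding set for $y$. Then $\rho_F=\sup_n\rho^n_F$ is the matrix range distance of [GPSS].
3. Let $\kappa_F(x,y)$ be the infimum of the $\varepsilon$ for which there are ucp maps $\theta:A_x\to A_y$ and $\theta':A_y\to A_x$ with $\|\theta(a(x))-a(y)\|\le\varepsilon$ and $\|\theta'(a(y))-a(x)\|\le\varepsilon$ for $a\in F$.

Clearly $\rho_F\le\kappa_F$. A pseudometric is *continuous* if, for each $x$, it tends to $0$ as $y\to x$. Each $\delta_F^n$ is continuous, because $M_n(A)$ is a continuous field and the coefficients range over a compact set.

**Theorem A.** *For a field $A$ the following are equivalent.*

1. *$A$ has a subtrivialisation.*
2. *$\delta_F$ is continuous for every finite $F\subset A$.*
3. *$\rho_F$ is continuous for every finite $F\subset A$.*

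*The target can be taken separable, or equal to $B(H)$. If the fibres are exact, it can be taken to be $\mathcal O_2$.*

**Theorem B.** *A field $A$ has a subtrivialisation with an expectation if and only if $\kappa_F$ is continuous for every finite $F\subset A$. The target can be taken separable. If $A$ is nuclear, the condition holds automatically and the target can be taken to be $\mathcal O_2$.*

The last sentence is Blanchard's theorem, which our proof does not use.

The space $X$ is *doubling* if every ball is covered by a bounded number of balls of half the radius. Compact subsets of $\mathbb R^n$ and compact Riemannian manifolds are doubling.

**Theorem C.** *Let $X$ be doubling, $0<\gamma<1$ and $\Lambda>0$. Let $F$ be a finite set of unitaries which together with $C(X)$ generates the field $A$. Suppose that $\rho_F(x,y)\le\Lambda^2d(x,y)^{2\gamma}$ for all $x,y$. Then $A$ has a subtrivialisation with*
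$$\|\alpha_x(u)-\alpha_y(u)\|\le C\Lambda\, d(x,y)^\gamma\qquad(u\in F),\tag{1}$$
*where $C$ depends only on $\gamma$ and the doubling constant. Moreover:*

1. *If the fibres are exact, the target can be taken to be $\mathcal O_2$.*
2. *If $A$ is nuclear, $\alpha$ can be chosen with target $\mathcal O_2$ and with an expectation.*
3. *If $\kappa_F\le\Lambda^2d^{2\gamma}$, then $\alpha$ can be chosen with a separable target and with an expectation.*

The passage from $2\gamma$ to $\gamma$ cannot be improved in general. For the rotation algebras $\rho_F$ is Lipschitz [GPSS], while no exponent above $\frac12$ is possible in (1) [HR, Proposition 4.6].

Theorem A answers the question of Kirchberg and Wassermann. Their necessary condition is not sufficient (Example 6.1). To my knowledge, the characterisations in Theorems A and B are new. So is Theorem C for general fields over bases of dimension greater than one. The combination of (1) with an expectation appears to be new even over an interval.

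### Quoted results

Besides Arveson's extension theorem and the Choi–Effros lifting theorem, we use the following. In (T1), (T2) and (T4), $D$ is a separable unital C\*-algebra. Convergence of maps is pointwise in norm.

**(T1)** (Kirchberg; see [KP] and [Bl, Theorem 0.1].) If $D$ is exact, it embeds unitally in $\mathcal O_2$. If $D$ is nuclear, some such embedding has a ucp left inverse.

**(T2)** (Voiculescu; see [Da, §II.5].) Let $\pi:D\to B(H)$ be a faithful unital representation with $\pi(D)\cap\mathcal K=0$. Every ucp map $D\to B(H')$, with $H'$ separable, is a limit of maps $V^*\pi(\cdot)V$ with $V:H'\to H$ isometric.

**(T3)** [KP, Proposition 1.7 and Lemma 1.6] Every ucp map $\mathcal O_2\to\mathcal O_2$ is a limit of maps $b\mapsto s^*bs$ with $s\in\mathcal O_2$ an isometry. Every ucp map $M_n\to A$ has the form $b\mapsto\xi^*(b\otimes1_n)\xi$ for a column $\xi\in A^{n^2}$ with $\xi^*\xi=1$.

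**(T4)** (Thomsen [Th, §2].) There is a unital homomorphism $\pi:D\to M(\mathcal K\otimes A)$ such that every ucp map $D\to M(\mathcal K\otimes A)$ is a limit of maps $V^*\pi(\cdot)V$ with $V\in M(\mathcal K\otimes A)$ isometric. Such a $\pi$ is injective.

**(T5)** (Cuntz [Cu].) All nonzero projections of $\mathcal O_2$ are equivalent, and its unitary group is connected.

**(T6)** (Michael [Mi].) A lower semicontinuous map from $X$ to the nonempty closed convex subsets of a Banach space has a continuous selection.

**(T7)** (See [Bl2].) In any unital $C(X)$-algebra $N$, the function $x\mapsto\|z(x)\|$ is upper semicontinuous and $\|z\|=\sup_x\|z(x)\|$.

For such an $N$, we write $m:C(X,N)=C(X)\otimes N\to N$ for the homomorphism $f\otimes z\mapsto fz$. It is restriction to the diagonal: $m(\Phi)(x)=\Phi(x)(x)$.

For a unital C\*-algebra $M$, put $M^{(k)}=M\otimes\mathcal O_2^{\otimes k}$. We identify $z\in M^{(k)}$ with $z\otimes1\in M^{(k+1)}$. The letter $c$ denotes absolute constants, and $c_\gamma$ denotes constants depending only on $\gamma$.

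## 2. A selection theorem

Let $D$ be a unital C\*-algebra generated by a bounded set $S=S^*$. Given homomorphisms $\Pi:D\to M_n(N)$ and $\Pi':D\to M_{n'}(N)$, the *defect* of an $n\times n'$ matrix $Z$ over $N$ is
$$\partial Z=\sup_{a\in S}\|\Pi(a)Z-Z\Pi'(a)\|.$$
The homomorphisms will be clear from the context. We have
$$\partial(Z^*)=\partial Z,\qquad \partial(ZZ')\le\partial Z\,\|Z'\|+\|Z\|\,\partial Z'.\tag{2}$$
For unital homomorphisms $\pi,\pi':D\to M$, let $d_S(\pi,\pi')$ be the infimum of the $\varepsilon$ such that $M$ contains isometries of defect at most $\varepsilon$ for $(\pi,\pi')$ and for $(\pi',\pi)$. This is a pseudometric.

We need an explicit form of the usual $\mathcal O_2$ Cantor–Bernstein argument (compare [KP, Lemma 1.12]).

**Lemma 2.1.** *Let $v,w$ be rectangular matrices that are partial isometries, with $v^*v=q$, $w^*w=p$, $vv^*\le p$ and $ww^*\le q$. Let $s_1,s_2$ generate a unital copy of $\mathcal O_2$ commuting with their entries. There is a fixed \*-polynomial $U$ in $v,w,s_1,s_2$ with $UU^*=p$ and $U^*U=q$.*

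*Proof.* Consider the block rows
$$R=(p-vv^*+s_1vv^*,\ \ s_2v),\qquad R'=(s_2w,\ \ q-ww^*+s_1ww^*).$$
The Cuntz relations give $RR^*=p$, $R'R'^*=q$ and $R^*R=R'^*R'=\operatorname{diag}(p,q)$. Take $U=RR'^*$. ∎

**Theorem 2.2.** *Let $\pi_x:D\to M$, $x\in X$, be unital homomorphisms with $d_S(\pi_x,\pi_y)\le\omega(d(x,y))$ for $x\neq y$. Here $\omega:(0,\infty)\to(0,\infty)$ is nondecreasing and $\omega(0+)=0$. Then there are unital homomorphisms $\alpha_x:D\to M^{(2)}$ such that $x\mapsto\alpha_x(a)$ is continuous for each $a\in D$, and $\alpha_x$ is approximately unitarily equivalent to $\pi_x$ in $M^{(2)}$.*

*If $X$ is doubling and $\omega(r)=\Lambda r^\gamma$ with $0<\gamma<1$, one can arrange that $\|\alpha_x(a)-\alpha_y(a)\|\le C\Lambda d(x,y)^\gamma$ for $a\in S$. The constant $C$ depends only on $\gamma$ and the doubling constant.*

*Proof.* In the first copy of $\mathcal O_2$, choose isometries $t_1,\hat t_1,t_2,\hat t_2,\dots$ with pairwise orthogonal ranges. Let $s_1,s_2$ generate the second copy. For $x\ne y$, choose an isometry $W(x,y)\in M$ of defect at most $2\omega(d(x,y))$ for $(\pi_x,\pi_y)$. Put $W(x,x)=1$.

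Suppose a matrix has entries $Z_{ji}=\lambda_j\mu_iz_{ji}t_i$, with $\lambda_j,\mu_i$ scalars and $z_{ji}\in M$. Then $Z^*Z$ is diagonal, with entries $|\mu_i|^2\sum_j|\lambda_j|^2z_{ji}^*z_{ji}$. Hence
$$\|Z\|\le\|\lambda\|_2\,\|\mu\|_\infty\max\{\|z_{ji}\|:\lambda_j\mu_i\ne0\}.\tag{3}$$
The same holds with $\hat t_i$ in place of $t_i$. This bound does not involve the size of the matrix, which is why the dimension of $X$ will play no role.

**Step 1: an almost invariant projection at scale $r$.** Let $x_1,\dots,x_n$ be a maximal family of points at mutual distances at least $r$. The open balls $B(x_i,r)$ cover $X$. Choose continuous functions as follows.

* $f_i\ge0$ vanishes outside $B(x_i,2r)$, and $\sum_if_i^2=1$.
* $\vartheta_i:X\to[0,\frac\pi2]$ is $\frac{\pi}{2r}$-Lipschitz, equals $\frac\pi2$ on $B(x_i,2r)$, and vanishes outside $B(x_i,3r)$. Put $h_i=\sin\vartheta_i$ and $k_i=\cos\vartheta_i$.
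* $g_i:X\to[0,1]$ is $\frac1r$-Lipschitz, equals $1$ on $B(x_i,3r)$, and vanishes outside $B(x_i,4r)$.

Call these data an *$r$-system*, and write $h,k,g$ for the corresponding diagonal matrices. Put $\Pi=\operatorname{diag}(\pi_{x_1},\dots,\pi_{x_n})$ and
$$T(x)_{ji}=f_j(x)h_i(x)W(x_j,x_i)t_i .$$
Then $T^*T=h^2$. Also $kT=0$, since $k_jf_j=0$. So $V=T+k$ is an isometry and $P=1-VV^*$ is a projection. This is a version of the scaling element device of Blackadar and Cuntz [BC].

If $x\notin B(x_i,3r)$, the $i$th column of $V(x)$ is the $i$th basis vector, so the $i$th column of $P(x)$ vanishes. Therefore $gP=P$. By (3), $\partial T(x)\le2\omega(5r)$. Since $\partial k(x)=0$, we get
$$\partial P(x)\le4\omega(5r).\tag{4}$$

**Step 2: comparing two scales.** Take also an $r'$-system with $r'\le r$, and mark its data with primes. Put
$$Q(x)_{ji}=f_j(x)g'_i(x)W(x_j,x_i')\hat t_i,\qquad Q'(x)_{ji}=f'_j(x)g_i(x)W(x'_j,x_i)\hat t_i .$$
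Then $Q^*Q=g'^2$ and $kQ=0$. Moreover $T^*Q=0$, because $t_i^*\hat t_{i'}=0$ for all $i,i'$. Thus $V^*Q=0$, that is, $PQ=Q$.

It follows that $v=QP'$ satisfies $v^*v=P'$ and $vv^*\le P$. Symmetrically, $w=Q'P$ satisfies $w^*w=P$ and $ww^*\le P'$. By (3), the defects of $Q(x)$ and $Q'(x)$ are at most $2\omega(6r)$. Lemma 2.1 and (2) give a continuous matrix function $U$ over $M^{(2)}$ with
$$UU^*=P,\qquad U^*U=P',\qquad\partial U(x)\le c\,\omega(6r).\tag{5}$$
It is a fixed \*-polynomial in $T,T',k,k',Q,Q',s_1,s_2$.

**Step 3: the limit.** Choose $r_0>\operatorname{diam}X$ and $r_{l+1}\le r_l/2$ so that $\varepsilon_l=\omega(7r_l)$ is summable. Take an $r_l$-system for each $l$, with data $\Pi_l,P_l$. Let $U_l$ be given by Step 2 for the scales $r_l$ and $r_{l+1}$.

The $r_0$-system has one point, and $P_0=1-t_1t_1^*$. By (T5) there is $Y_0$ in the first copy of $\mathcal O_2$ with $Y_0Y_0^*=1$ and $Y_0^*Y_0=P_0$. Put $Y_{l+1}=Y_lU_l$. Then $Y_lY_l^*=1$ and $Y_l^*Y_l=P_l$ for every $l$. The maps
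$$\varphi_l^x(a)=Y_l(x)\Pi_l(a)Y_l(x)^*$$
are ucp from $D$ to $M^{(2)}$ and depend continuously on $x$. Suppressing $x$, we have
$$\varphi_{l+1}(a)-\varphi_l(a)=Y_l\,\big(U_l\Pi_{l+1}(a)-\Pi_l(a)U_l\big)\,Y_{l+1}^*,\tag{6}$$
$$\varphi_l(ab)-\varphi_l(a)\varphi_l(b)=Y_l\Pi_l(a)(1-P_l)\Pi_l(b)P_lY_l^* .$$
If $a$ and $b$ are polynomials in $S$, both expressions are $O(\varepsilon_l)$ uniformly in $x$, by (4), (5) and the Leibniz rule. By density, $\varphi_l^x(a)$ converges uniformly in $x$ for every $a\in D$. The limits $\alpha_x$ form a continuous family of unital homomorphisms.

**Step 4: identifying the limit.** Fix $x$ and $l$. Repeat Step 2 at the single point $x$, using the $r_l$-system and the primed data $n'=1$, $x_1'=x$, $f'=h'=g'=1$, $k'=0$. Then $\Pi'=\pi_x$ and $P'=P_0$. We obtain $U$ with $UU^*=P_l(x)$, $U^*U=P_0$ and $\partial U\le c\varepsilon_l$.

The element $z=Y_l(x)UY_0^*$ is unitary. As in (6), $\|z\pi_x(a)z^*-\varphi_l^x(a)\|\le c\varepsilon_l$ for $a\in S$. Hence $\alpha_x$ is approximately unitarily equivalent to $\pi_x$.

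**Step 5: the Hölder estimate.** Now take $r_l=2^{-l}r_0$. At scale $r$, put
$$\psi_i(x)=\max\{0,\min\{1,2-d(x,x_i)/r\}\},\qquad f=\psi/\|\psi\|_2 .$$
We have $\|\psi(x)\|_2\ge1$. The number of nonzero $\psi_i(x)$ is bounded in terms of the doubling constant. So $f:X\to\ell^2_n$ is $L/r$-Lipschitz, where $L\ge1$ depends only on that constant.

By (2), the norm $|Z|_l=\|Z\|+\partial Z/\varepsilon_l$ is submultiplicative and \*-invariant. Each matrix function $Z$ among the $T,T',k,k',Q,Q'$ used to build $U_l$ satisfies
$$|Z(x)|_l\le c,\qquad|Z(x)-Z(y)|_l\le cL\,d(x,y)/r_l.\tag{7}$$
The first bound was proved above, and it implies the second when $d(x,y)>r_l$. For $k$ and $k'$ the second bound is immediate. In the remaining cases, write the difference of the scalar coefficients as
$$(\lambda_j(x)-\lambda_j(y))\mu_i(x)+\lambda_j(y)(\mu_i(x)-\mu_i(y)).$$
When $d(x,y)\le r_l$, nonzero terms involve only pairs of centres at distance at most $7r_l$. Applying (3) to both terms, and to their defects, gives (7).

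Since $U_l$ is a fixed polynomial, it also satisfies (7). Summing a geometric series gives $\|Y_l(x)-Y_l(y)\|\le cLd(x,y)/r_l$. So for $a\in S$, the function in (6) is bounded by $c\varepsilon_l$ and is $cL\varepsilon_l/r_l$-Lipschitz. As $\varphi_0^x$ does not depend on $x$,
$$\|\alpha_x(a)-\alpha_y(a)\|\le c\sum_l\Lambda(7r_l)^\gamma\min\{1,Ld(x,y)/r_l\}\le c_\gamma\Lambda L^\gamma d(x,y)^\gamma.\qquad∎$$

## 3. Comparing fibres, and the proof of Theorem A

The first lemma is a quantitative separation argument in the style of Effros and Winkler [EW].

**Lemma 3.1.** *If $F$ consists of self-adjoint contractions, then $\rho_F^n\le6\,\delta^n_{F\cup\{1\}}$.*

*Proof.* We may assume $1\notin F$. Fix $x,y$ and put $\delta=\delta^n_{F\cup\{1\}}(x,y)$. We identify $b\in M_n$ with $1\otimes b$. The formula $\omega_\theta(a\otimes b)=\operatorname{Tr}(b^t\theta(a))$ identifies ucp maps $\theta:A_x\to M_n$ with positive functionals on $A_x\otimes M_n$ extending $\operatorname{Tr}$.

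Let $z=\sum_{a\in F}a\otimes b_a$, where $b_a=b_a^*$ and $\sum_a\operatorname{Tr}|b_a|\le1$. Matrix ranges are compact and convex. By Hahn–Banach separation and symmetry, it suffices to show that for every such $z$ and every ucp $\theta':A_y\to M_n$,
$$\omega_{\theta'}(z(y))\le\max_\theta\omega_\theta(z(x))+6\delta.$$

The functional $\ell(w)=\inf\{\operatorname{Tr}b:w\le b\}$ is sublinear on the self-adjoint part of $A_x\otimes M_n$. Every linear functional below $\ell$ is positive and extends $\operatorname{Tr}$. Hence, by Hahn–Banach, the maximum above equals $\mu:=\ell(z(x))$.

Put $\sigma_0=\sum_a|b_a|$. Then $-\sigma_0\le z\le\sigma_0$, so $\mu\le1$. Given $\varepsilon>0$, choose $b$ with $b-z(x)$ positive and invertible, and $\operatorname{Tr}b<\mu+\varepsilon$. Then $\sigma=b+2\sigma_0$ is invertible, $\sigma\ge\sigma_0$, and $\operatorname{Tr}\sigma\le3+\varepsilon$.

The element $w=\sigma^{-1/2}(z+2\sigma_0)\sigma^{-1/2}$ is a combination of $F\cup\{1\}$ with matrix coefficients of norm at most $2$. Since $0\le w(x)\le1$, we get $w(y)\le1+2\delta$. This says that $z(y)\le b+2\delta\sigma$. Therefore $\omega_{\theta'}(z(y))\le\mu+\varepsilon+2\delta(3+\varepsilon)$. Let $\varepsilon\to0$. ∎

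Suppose that $u\in M$ is unitary, $v^*v=p$ is a projection, and $u'$ is a unitary of $pMp$. Expanding $(uv-vu')^*(uv-vu')$ gives
$$\|uv-vu'\|^2\le2\|v^*uv-u'\|.\tag{8}$$

We use three choices of a unital C\*-algebra $M$ and unital embeddings $\pi_x:A_x\to M$.

* **(a)** $M=B(H)$ and $\pi_x(A_x)\cap\mathcal K=0$.
* **(b)** The fibres are exact, $M$ contains $\mathcal O_2$ unitally, and $\pi_x:A_x\to\mathcal O_2$ is given by (T1).
* **(c)** $M=M(\mathcal K\otimes A)$ and $\pi_x$ is given by (T4).

Put $\lambda_F=\rho_F$ in cases (a) and (b), and $\lambda_F=\kappa_F$ in case (c).

**Proposition 3.2.** *Make one of these choices, and assume one of the following.*

1. *Every $\lambda_F$ is continuous.*
2. *$X,F,\gamma,\Lambda$ are as in Theorem C, and $\lambda_F\le\Lambda^2d^{2\gamma}$.*

*Then $A$ has a subtrivialisation $\alpha$ in $M^{(2)}$ with each $\alpha_x$ approximately unitarily equivalent to $\pi_x$. Under the second assumption, (1) holds as well.*

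*Proof.* We first show that for a finite set $F$ of unitaries,
$$d_{F\cup F^*}(\pi_x,\pi_y)\le\sqrt{2\lambda_F(x,y)}.\tag{9}$$
In cases (a) and (b), estimates of this kind are in [GPSS, GS] and [KP]. By (8) and symmetry, it suffices to find, for each $\varepsilon>0$, an isometry $v\in M$ with $\|v^*\pi_x(u)v-\pi_y(u)\|\le\lambda_F(x,y)+\varepsilon$ for $u\in F$.

(a) Compress $\pi_y$ to the span of the first $n$ basis vectors. On $F$, the compression is within $\rho_F(x,y)$ of a ucp map $A_x\to M_n$. A point-weak\* cluster point of these maps is a ucp map $A_x\to B(H)$ within $\rho_F(x,y)$ of $\pi_y$ on $F$. Apply (T2).

(b) Choose ucp maps $\theta_0:\mathcal O_2\to M_n$ and $\psi:M_n\to\mathcal O_2$ with $\psi\theta_0$ within $\varepsilon/2$ of the identity on $\pi_y(F)$. Choose a ucp map $\theta:A_x\to M_n$ within $\rho_F(x,y)$ of $\theta_0\pi_y$ on $F$. Extend $\theta\pi_x^{-1}$ to a ucp map $\tilde\theta:\mathcal O_2\to M_n$, and apply (T3) to $\psi\tilde\theta$.

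(c) Apply (T4) to $\pi_y\theta$, with $\theta:A_x\to A_y$ as in the definition of $\kappa_F$.

Under the first assumption, let $(u_j)$ be unitaries generating $A$, and take $D=A$ and $S=\{2^{-j}u_j,2^{-j}u_j^*:j\ge1\}$. By (9), the pseudometric $d_S(\pi_x,\pi_y)$ is continuous. By compactness, it is bounded by a modulus $\omega$ as in Theorem 2.2.

Under the second assumption, take $D=C^*(1,F)$, $S=F\cup F^*$ and $\omega(r)=\sqrt2\Lambda r^\gamma$.

In both cases $D\to A_x$ is onto. The homomorphism $\alpha_x$ from Theorem 2.2 has the same kernel as $\pi_x|_D$, so it induces an embedding of $A_x$. The function $x\mapsto\alpha_x(a(x))$ is continuous for $a\in D$ and for $a\in C(X)$, hence for all $a\in A$. ∎

**Proof of Theorem A.** Embeddings are completely isometric, so a subtrivialisation gives $\delta_F(x,y)\le\sum_{a\in F}\|\alpha_x(a)-\alpha_y(a)\|$. Thus 1 implies 2. Lemma 3.1, applied to rescaled real and imaginary parts, shows that 2 implies 3. Proposition 3.2 in case (a) shows that 3 implies 1.

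The images of the $\alpha_x$ generate a separable C\*-algebra, which can be represented faithfully on $H$. If the fibres are exact, use case (b) with $M=\mathcal O_2$, and embed $M^{(2)}$ in $\mathcal O_2$ by (T1). ∎

## 4. Prescribing the diagonal

To produce an expectation, we subtrivialise $A$ in an algebra $N$ that is itself a $C(X)$-algebra. We then arrange that the diagonal $m\alpha:A\to N$ contains the identity map of $A$ as a direct summand. This section shows that the diagonal can be changed without losing regularity.

**Lemma 4.1.** *There is an absolute constant $c_0$ with the following property. To each unitary $z$ in a unital C\*-algebra $N$, one can assign a $c_0$-Lipschitz path of unitaries $Z_t(z)\in N\otimes\mathcal O_2$, $0\le t\le1$, from $1$ to $z$. Moreover, for each $\varepsilon>0$ there is $\eta>0$ such that, for contractions $b\in N$,*
$$\|[z,b]\|\le\eta\quad\Longrightarrow\quad\sup_t\|[Z_t(z),b]\|\le\varepsilon .$$

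*Proof.* This is a standard consequence of (T5). For projections $e\ne0,1$ in $\mathcal O_2$, the loops $\zeta\mapsto\zeta e+1-e$ all have the same class $g\in\pi_1(U(\mathcal O_2))$. Write $1$ as a sum of three nonzero projections. Adding two of them shows that $g=2g$. So the loop $\zeta\mapsto\zeta1$ has class $3g=0$.

Hence there is a path $Z_t$ from $1$ to $\zeta\otimes1$ in the unitary group of $C(\mathbb T)\otimes\mathcal O_2$. We may take it piecewise exponential, and so Lipschitz. Let $Z_t(z)$ be its image under $\zeta\mapsto z$. For the last assertion, approximate the compact set $\{Z_t\}$ by finitely many Laurent polynomials with coefficients in $\mathcal O_2$. ∎

**Proposition 4.2.** *Let $N$ be a unital $C(X)$-algebra and $\alpha:A\to C(X,N)$ a subtrivialisation. Let $\beta:A\to N$ be a homomorphism approximately unitarily equivalent to $m\alpha$. Then there is a subtrivialisation $\alpha'$ in $N\otimes\mathcal O_2$ with $m\alpha'=\beta$.*

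*Suppose also that $F\subset A$ is finite, $0<\gamma<1$, $\Lambda>0$, and $\|\alpha_x(a)-\alpha_y(a)\|\le\Lambda d(x,y)^\gamma$ for $a\in F$. Then $\alpha'$ can be chosen to satisfy the same estimate with $c_\gamma\Lambda$ in place of $\Lambda$.*

*Proof.* Put $\Delta=m\alpha$. Choose increasing finite sets $G_l\subset A$, $l\ge0$, with dense union, and with $F\subset G_0$ if $F$ is given. Choose $r_l>0$ with $r_{l+1}\le r_l/2$ such that
$$o_l(a):=\sup_{d(x,y)\le r_l}\|\alpha_x(a)-\alpha_y(a)\|\le2^{-l}\qquad(a\in G_l).$$
Let $0<\eta_l\le2^{-l}$; further smallness conditions are imposed below. Choose unitaries $w_l\in N$ with $\operatorname{Ad}w_l\circ\Delta\to\beta$, and put $z_l=w_l^*w_{l+1}$. By Lemma 4.1, after passing to a subsequence of $(w_l)$ we have
$$\|[Z_t(z_l),\Delta(a)]\|\le\eta_l\qquad(a\in G_l,\ 0\le t\le1).$$

Put $\chi_l(x,y)=\max\{0,1-d(x,y)/r_l\}$. Define unitaries in $N\otimes\mathcal O_2$ by
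$$\Xi_l(x)=m\big(y\mapsto Z_{\chi_l(x,y)}(z_l)\big),\qquad\Omega_l(x)=w_0\,\Xi_0(x)\cdots\Xi_{l-1}(x).$$
The function $\Xi_l$ is $c_0/r_l$-Lipschitz, so $\Omega_l$ and $\Omega_{l+1}$ are $2c_0/r_l$-Lipschitz. In the fibre at $y$, the unitary $\Xi_l(x)$ equals $1$ if $d(x,y)\ge r_l$, and equals $z_l(x)$ if $y=x$. Hence $m(\Omega_l)=w_l$.

Define subtrivialisations $\alpha^l_x=\operatorname{Ad}\Omega_l(x)\circ\alpha_x$. Then $m\alpha^l=\operatorname{Ad}w_l\circ\Delta$. For any $b$,
$$\operatorname{Ad}\Omega_{l+1}(x)(b)-\operatorname{Ad}\Omega_l(x)(b)=\Omega_l(x)\,[\Xi_l(x),b]\,\Omega_{l+1}(x)^*.\tag{10}$$
Take $b=\alpha_x(a)$ with $a\in G_l$. The commutator vanishes in the fibre at $y$ unless $d(x,y)<r_l$. In that case $b(y)$ is within $o_l(a)$ of $\alpha_y(a)(y)=\Delta(a)(y)$. By (T7),
$$\|\alpha_x^{l+1}(a)-\alpha_x^l(a)\|\le\eta_l+2o_l(a).\tag{11}$$
So $\alpha^l$ converges to a subtrivialisation $\alpha'$, and $m\alpha'=\beta$.

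For the Hölder assertion, choose $\eta_l$ so small that, for $a\in F$,
$$\eta_l\le\Lambda r_l^\gamma,\qquad(2\eta_l)^{1-\gamma}(2c_0\|a\|/r_l)^\gamma\le2^{-l}\Lambda.$$
Fix $a\in F$ and $x\ne x'$. Put $\tau=d(x,x')$ and $b=\alpha_x(a)$, and let $j$ be least with $r_j\le\tau$. By (11),
$$\|\alpha'(a)-\alpha^j(a)\|\le3\Lambda\sum_{l\ge j}r_l^\gamma\le c_\gamma\Lambda\tau^\gamma.$$
Also $\|b-\alpha_{x'}(a)\|\le\Lambda\tau^\gamma$. It remains to compare $\operatorname{Ad}\Omega_j(x)(b)$ with $\operatorname{Ad}\Omega_j(x')(b)$.

Let $l<j$, so that $\tau<r_l$. Both $\Xi_l(x)$ and $\Xi_l(x')$ equal $1$ in the fibre at $y$ unless $d(x,y)<2r_l$. In that case $\|b(y)-\Delta(a)(y)\|\le2\Lambda r_l^\gamma$. Hence their commutators with $b$ have norm at most $5\Lambda r_l^\gamma$, and
$$\|[\Xi_l(x)-\Xi_l(x'),b]\|\le c\Lambda r_l^{\gamma-1}\tau+\min\{2\eta_l,\,2c_0\|a\|\tau/r_l\}\le c\Lambda r_l^{\gamma-1}\tau+2^{-l}\Lambda\tau^\gamma .$$
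Thus, for this fixed $b$, the values of (10) at $x$ and at $x'$ differ by at most $c\Lambda r_l^{\gamma-1}\tau+2^{-l}\Lambda\tau^\gamma$. The sum of these bounds over $l<j$ is at most $c_\gamma\Lambda\tau^\gamma$. Since $\Omega_0$ is constant, this finishes the proof. ∎

## 5. Expectations, and the proofs of Theorems B and C

Say that $\pi:D\to M$ *dominates* a ucp map $\theta:D\to pMp$ if $\theta$ is a limit of maps $v^*\pi(\cdot)v$ with $v\in M$ and $v^*v=p$.

**Proposition 5.1.** *Let $M$ be a unital $C(X)$-algebra, $p\in M$ a projection, and $\iota:A\to pMp$ a $C(X)$-linear isomorphism. Let $\alpha$ be a subtrivialisation in $M^{(2)}$. Suppose that for each $x$, the quotient map $A\to A_x$ has a ucp right inverse $\sigma_x$ such that $\alpha_x$ dominates $\iota\sigma_x$.*

*Then $A$ has a subtrivialisation $\alpha'$ in $M^{(5)}$ with an expectation. If $\alpha$ satisfies (1), then so does $\alpha'$, with $c_\gamma C$ in place of $C$.*

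*Proof.* We first show that $\Delta=m\alpha$ dominates $\iota$, by the gluing argument of [Bl, Corollary 2.3]. Let $G\subset A$ be finite and $\varepsilon>0$. For each $x$, choose $v_x\in M^{(2)}$ with $v_x^*v_x=p$ and
$$\|v_x^*\alpha_x(a)v_x-\iota\sigma_x(a(x))\|<\varepsilon\qquad(a\in G).$$
In the fibre at $x$, the element $\alpha_x(a)$ agrees with $\Delta(a)$, and $\iota\sigma_x(a(x))$ agrees with $\iota(a)$. By (T7),
$$\|(v_x^*\Delta(a)v_x-\iota(a))(y)\|<\varepsilon\qquad(a\in G)$$
for all $y$ in a neighbourhood of $x$.

Take a finite subcover, indexed by points $x_i$, and a subordinate partition of unity $(f_i)$. Take isometries $t_i\in\mathcal O_2$ with orthogonal ranges. Then $v=\sum_if_i^{1/2}v_{x_i}\otimes t_i\in M^{(3)}$ satisfies $v^*v=p$ and $\|v^*\Delta(a)v-\iota(a)\|\le\varepsilon$ for $a\in G$.

By separability and (8), there is a sequence $v_\nu\in M^{(3)}$ with $v_\nu^*v_\nu=p$ and $\Delta(a)v_\nu-v_\nu\iota(a)\to0$ for all $a\in A$. In particular, $v_\nu v_\nu^*$ asymptotically commutes with $\Delta(A)$. Let $s_1,s_2$ generate the fourth copy of $\mathcal O_2$, and put
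$$R_\nu=(1-v_\nu v_\nu^*+s_1v_\nu v_\nu^*,\ \ s_2v_\nu).$$
Then $R_\nu R_\nu^*=1$, $R_\nu^*R_\nu=\operatorname{diag}(1,p)$, and $R_\nu^*\Delta(a)R_\nu\to\operatorname{diag}(\Delta(a),\iota(a))$. Therefore the unital homomorphism
$$\beta(a)=R_1\operatorname{diag}(\Delta(a),\iota(a))R_1^*$$
is the limit of the conjugates of $\Delta$ by the unitaries $R_1R_\nu^*\in M^{(4)}$. The element $e=s_2v_1$ satisfies $e^*e=p$ and $e^*\beta(a)e=\iota(a)$.

Proposition 4.2, with $N=M^{(4)}$, gives a subtrivialisation $\alpha'$ in $M^{(5)}$ with $m\alpha'=\beta$ and the required estimate. Choose a state $\phi$ on $\mathcal O_2^{\otimes5}$. Since $pM^{(5)}p=pMp\otimes\mathcal O_2^{\otimes5}$, we can define
$$E(\Phi)=(\iota^{-1}\otimes\phi)\big(e^*m(\Phi)e\big),\qquad\Phi\in C(X,M^{(5)}).$$
This map is ucp and $C(X)$-linear, and $E\alpha'=\mathrm{id}_A$. ∎

**Lemma 5.2.** *If every $\kappa_F$ is continuous, then every quotient map $A\to A_x$ has a ucp right inverse.*

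*Proof.* Let $(a_j)$ be dense in the unit ball of $A_x$. For $y\in X$, let $\Psi(y)$ be the set of sequences $(b_j)$ in the Banach space $c_0(\mathbb N,A)$ such that
$$b_j(y)=2^{-j}\theta(a_j)\quad\text{for all }j$$
for some ucp map $\theta:A_x\to A_y$. For $y=x$, we require $\theta=\mathrm{id}$. These sets are nonempty and convex. They are closed, because ucp maps that converge on each $a_j$ converge to a ucp map.

To check lower semicontinuity, take $(b_j)\in\Psi(y)$ with associated map $\theta$, and let $\varepsilon>0$. Choose $J$ with $\|b_j\|+2^{1-j}<\varepsilon$ for $j>J$. For $z\neq x$ close to $y$, there is a ucp map $\theta':A_y\to A_z$ with $\|\theta'(b_j(y))-b_j(z)\|<\varepsilon$ for $j\le J$. Lift $2^{-j}\theta'\theta(a_j)$ to $b_j'\in A$, with $\|b_j'-b_j\|<\varepsilon$ for $j\le J$ and $\|b_j'\|\le2^{1-j}$ for $j>J$. Then $(b_j')\in\Psi(z)$ is within $\varepsilon$ of $(b_j)$. The point $z=x$ needs attention only when $y=x$, and then $(b_j)$ itself works.

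By (T6), there is a continuous selection $y\mapsto(b_j^y)$, with associated maps $\theta_y$. Consider the ucp map $\sigma=(\theta_y)_y:A_x\to\prod_yA_y$. It sends $a_j$ to $2^jm(y\mapsto b_j^y)$, which lies in the closed subalgebra $A\subset\prod_yA_y$. So $\sigma$ takes values in $A$, and $\sigma(a)(x)=a$. ∎

We apply Proposition 5.1 in two settings. In both, $p=e_{11}\otimes1\in\mathcal K\otimes A$ and $\iota(a)=e_{11}\otimes a$. Domination passes from $\pi_x$ to any approximately unitarily equivalent $\alpha_x$, so we need only check it for $\pi_x$.

**The general setting.** Assume that every $\kappa_F$ is continuous. Use choice (c), and take $\sigma_x$ from Lemma 5.2. For a state $\phi$ on $A_x$, apply (T4) to the ucp map $a\mapsto\iota\sigma_x(a)+\phi(a)(1-p)$. Multiplying the resulting isometries by $p$ on the right shows that $\pi_x$ dominates $\iota\sigma_x$.

**The nuclear setting.** Assume that $A$ is nuclear, and take $\sigma_x$ from the Choi–Effros theorem. Represent $\mathcal O_2$ unitally on $H$, so that $\mathcal O_2\cap\mathcal K=0$. Put
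$$M=\mathcal O_2\otimes C(X)+\mathcal K\otimes A\ \subset\ B(H)\otimes A .$$
This is a separable unital $C(X)$-algebra with $pMp=\iota(A)$. It is nuclear, being an extension of nuclear algebras. Use choice (b).

The map $\sigma_x$ is a limit of maps $\psi\theta$, with $\theta:A_x\to M_n$ and $\psi:M_n\to A$ ucp. By (T3), $\psi(b)=\xi^*(b\otimes1_n)\xi$. By (T2), $\theta(\cdot)\otimes1_n$ is a limit of maps $V^*\pi_x(\cdot)V$ with $V:\mathbb C^{n^2}\to H$ isometric. The columns $(V\otimes1)\xi$, regarded as elements of $(\mathcal K\otimes A)p$, show that $\pi_x$ dominates $\iota\sigma_x$.

In this setting $M^{(5)}$ is separable and nuclear. By (T1), it embeds unitally in $\mathcal O_2$ with a ucp left inverse. So a subtrivialisation in $M^{(5)}$ with an expectation gives one in $\mathcal O_2$ with an expectation, and the estimate (1) is unchanged.

**Proof of Theorem B.** Suppose that $\alpha$ and $E$ exist, with target $B$. By $C(X)$-linearity, $E$ induces ucp maps $E_y:B\to A_y$ with $E_y\alpha_y=\mathrm{id}$. The maps $E_y\alpha_x$ and $E_x\alpha_y$ show that
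$$\kappa_F(x,y)\le\max_{a\in F}\|\alpha_x(a)-\alpha_y(a)\|.$$

Conversely, suppose that every $\kappa_F$ is continuous. Apply Propositions 3.2 and 5.1 in the general setting. Then replace the target by the separable subalgebra generated by the images of the fibres, and restrict $E$.

Finally, let $A$ be nuclear, and fix $F$, $x$ and $\varepsilon>0$. The ucp maps $A_x\to A_y$ given by $b\mapsto\sigma_x(b)(y)$ send $a(x)$ to within $\varepsilon$ of $a(y)$, for $a\in F$ and $y$ near $x$. For the other direction, approximate $\mathrm{id}_{A_x}$ on $F$ within $\varepsilon$ by a ucp factorisation $\psi\theta$ through some $M_n$. By Lemma 3.1, $\rho_F^n$ is continuous. So for $y$ near $x$ there is a ucp map $\theta_y:A_y\to M_n$ within $\varepsilon$ of $\theta$ on $F$. Then $\psi\theta_y$ sends $a(y)$ to within $2\varepsilon$ of $a(x)$.

Thus every $\kappa_F$, and hence every $\rho_F$, is continuous. Propositions 3.2 and 5.1 in the nuclear setting give the target $\mathcal O_2$. ∎

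**Proof of Theorem C.** Use Proposition 3.2 under its second assumption. Choice (a) gives the first assertion. Choice (b) with $M=\mathcal O_2$, followed by (T1), gives statement 1. The nuclear setting and Proposition 5.1 give statement 2.

For statement 3, use the general setting and Proposition 5.1. We only have to check that continuity of $\kappa_F$ implies continuity of $\kappa_G$ for every finite $G\subset A$. For a ucp map $\theta$ and a unitary $u$, Stinespring's theorem gives
$$\|\theta(ub)-\theta(u)\theta(b)\|\le\|1-\theta(u)\theta(u)^*\|^{1/2}\|b\|.$$
So ucp maps between fibres that nearly preserve $F$ also nearly preserve any fixed word in $F\cup F^*$. The $C(X)$-linear combinations of such words are dense in $A$, which proves the claim. ∎

## 6. Examples and consequences

**Example 6.1 (the tensor product condition is not sufficient).** The algebra $D=C^*(\mathbb F_2)$ is residually finite-dimensional and not exact (Choi and Wassermann; see [BO]). Choose finite-dimensional unital representations $q_n$, each contained in the next, whose sum is faithful. Let $A$ be the field over $\mathbb N\cup\{\infty\}$ with $A_n=q_n(D)$ and $A_\infty=D$, generated by $C(X)$ and the sections $((q_n(a))_n,a)$ for $a\in D$.

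For any $B$ and any $z\in D\otimes B$, we have $\|(q_n\otimes\mathrm{id})(z)\|\uparrow\|z\|$. So $A\otimes B$ is continuous with fibres $A_x\otimes B$. But a subtrivialisation would make the embedding $\alpha_\infty=\lim_n\alpha_nq_n$ a nuclear map, and $D$ would be exact.

**Example 6.2 (Theorems A and B describe different classes).** Embed $D=C_r^*(\mathbb F_2)$ unitally in $\mathcal O_2$. The field $\{f\in C(\mathbb N\cup\{\infty\},\mathcal O_2):f(\infty)\in D\}$ is subtrivial. If every $\kappa_F$ were continuous, then $\mathrm{id}_D$ would factor approximately through $\mathcal O_2$ by ucp maps, and $D$ would be nuclear.

The criteria in Theorems A and B can be tested on sequences. Hence there is no global obstruction, even when $X$ is infinite-dimensional.

**Corollary 6.3.** *A field is subtrivial if and only if its restriction to every convergent sequence, together with its limit, is subtrivial. The same holds for subtriviality with an expectation.*

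**Corollary 6.4.** *Let a countable exact group $\Gamma$ act by $C(X)$-linear automorphisms on a subtrivial field $A$. Then $A\rtimes_r\Gamma$ is a subtrivial field with fibres $A_x\rtimes_r\Gamma$.*

*Proof.* Fix a finite set $G\subset\Gamma$ and $\varepsilon>0$. By exactness [BO, Theorem 5.1.6], there are a finite set $L\subset\Gamma$ and nonnegative unit vectors $\xi_s\in\ell^2(\Gamma)$, $s\in\Gamma$, with two properties: $\xi_s(k)=0$ unless $s\in Lk$, and $|1-\langle\xi_s,\xi_t\rangle|\le\varepsilon$ whenever $st^{-1}\in G$.

Let $z=\sum_{g\in G}z_gu_g$, where $z_g\in A\otimes M_n$ and the $u_g$ are the canonical unitaries. In the regular representation, $z$ has matrix $(s^{-1}\cdot z_{st^{-1}})_{s,t}$. Write $z_L$ for its $L\times L$ corner. The corner over $Lk$ is the image of $z_L$ under the automorphism $k^{-1}$, so it has the same norm in each fibre.

Put $D_k=\operatorname{diag}(\xi_s(k))_s$. Then $\sum_kD_k^2=1$, and $\sum_kD_kz(x)D_k$ is the Schur product of $z(x)$ with $(\langle\xi_s,\xi_t\rangle)_{s,t}$. Hence
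$$\|z_L(x)\|\le\|z(x)\|\le\|z_L(x)\|+\varepsilon\sum_g\|z_g\|,$$
where the middle norm is that of $(A_x\rtimes_r\Gamma)\otimes M_n$.

For $n=1$, this shows that $x\mapsto\|z(x)\|$ is continuous. The maps onto the algebras $A_x\rtimes_r\Gamma$ are jointly faithful, so $A\rtimes_r\Gamma$ is a continuous field with these fibres. Since $L$ does not depend on $n$, condition 2 of Theorem A passes from $A$ to finite subsets of the algebraic crossed product. By density it holds for $A\rtimes_r\Gamma$. ∎

**Corollary 6.5.** *Let $Z$ be a central subgroup of a countable group $\Gamma$. If the full group algebra $A=C^*(\Gamma)$ is a continuous field over $\widehat Z$, then it has a subtrivialisation with an expectation.*

*Proof.* Let $F\subset\Gamma$ be finite. The trivial representation is a state on the fibre $A_1$. Since $\rho_F^1$ is continuous by Lemma 3.1, there are states $\phi_\chi$ on $A_\chi$ with $\phi_\chi(g)\to1$ for $g\in F$ as $\chi\to1$.

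The map $g\mapsto g\otimes g$ induces homomorphisms $A_{\chi\chi'}\to A_\chi\otimes A_{\chi'}$. Slicing by $\phi_\chi$ gives ucp maps $A_{\chi\chi'}\to A_{\chi'}$ with $g\mapsto\phi_\chi(g)g$. So $\kappa_F$ is continuous. As $\Gamma$ spans a dense subspace of $A$, Theorem B applies. ∎
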